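# Optimal On-demand Data-flow Analysis Beyond Same-context Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** An on-demand IFDS analysis preprocesses a program once and then answers data-flow queries. When flow graphs have constant treewidth, Chatterjee, Goharshady, Ibsen-Jensen and Pavlogiannis obtained optimal bounds for *same-context* queries and left general queries open. Later algorithms for general queries assume that the call graph has constant treedepth and that each procedure has a constant number of call sites.

In this work, we replace treedepth by treewidth, drop the bound on call sites, and determine the query complexity. Consider a program of size $n$ in which each procedure calls at most $\kappa$ distinct procedures, and a data-flow domain of constant size. We answer general pair queries in time $O(1+\log\kappa/\log\log n)$ and general single-source queries in time $O(n/\log n)$, using linear space and $O(n+n\log\kappa/\sqrt{\log n})$ preprocessing. We prove a matching unconditional lower bound for every $\kappa$. Hence the constant query time of the same-context case does not carry over. For call graphs of constant treedepth, we obtain linear preprocessing and the optimal query time $\Theta(\log\log n)$.

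## 1 Introduction

*Interprocedural data-flow analysis.* A data-flow analysis determines which facts, such as "the pointer $x$ may be null", can hold at each line of a program. Many interprocedural analyses fit the IFDS framework of Reps, Horwitz and Sagiv [21]. It turns them into reachability along *valid* paths, on which every return matches the latest pending call.

*On-demand analysis.* Clients such as just-in-time compilers need only a few facts, but they need them quickly and relative to a starting point that is not known in advance. On-demand analysis [14,4] serves such clients by answering individual queries.

*Example 1.* An interpreter is at a line $u$ of its dispatch procedure, where $x$ may be null. The compiler asks whether this null value can reach a line $v$ of a helper several calls deeper. This is not a same-context question. The dispatcher may call thousands of handlers, and the facts that reach each of them depend on $u$, so trying the call sites one by one is expensive.

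*Treewidth of programs.* Flow graphs of structured programs have constant treewidth [23]. Call graphs of standard benchmarks have been found to have small treedepth [10,25]. Constant treedepth implies constant treewidth, but a long chain of calls shows that the converse fails.

*Problem statement.* The input is an IFDS instance with $n$ vertices and a domain $D$ of facts. After preprocessing, we must answer two kinds of queries.

1. A *pair query* $(u,d_1,v,d_2)$ asks whether some valid path carries the fact $d_1$ at $u$ to the fact $d_2$ at $v$.
2. A *single-source query* $(u,d_1)$ asks this for all $(v,d_2)$ in the whole program.

The vertices may lie in different procedures, and calls on the path may remain pending. We write $\kappa$, with $2\le\kappa\le n$, for an upper bound on the number of distinct procedures called by any one procedure.

*Previous results.* The main theorem of Chatterjee et al. [4] treats paths without pending calls. For flow graphs of constant treewidth, it gives preprocessing time $O(n|D|^3)$, pair-query time $O(\lceil |D|/\log n\rceil)$ and single-source time $O(n|D|^2/\log n)$. Its authors name the restriction to same-context queries as the main limitation and pose its removal as a problem.

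Goharshady and Zaher [10,25] handle general pair queries when the call graph also has constant treedepth, with preprocessing time $O(n|D|^3)$ and query time $O(|D|^3)$. Conrado et al. [7] extend this to algebraic program analysis. The constant query time in this line of work relies on a bounded number of call sites per procedure; see [16, Section 4.7].

*Our contributions.* Throughout, flow graphs have constant treewidth.

1. For call graphs of constant *treewidth*, we extend the theorem of [4] to all valid paths (Theorem 1). Preprocessing takes $O(n|D|^3+n\log\kappa/\sqrt{\log n})$ time. A pair query takes $O(|D|^{2+\varepsilon}+\log\kappa/\log\log n)$ time for any fixed $\varepsilon>0$. The space $O(n|D|^2)$ and the single-source time $O(n|D|^2/\log n)$ are those of the same-context case. For constant $\kappa$, the pair-query time is $O(\lceil |D|^2/\log n\rceil)$, which improves on [10] under weaker hypotheses.
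2. For call graphs of constant *treedepth* and any number of call sites, we obtain preprocessing time $O(n|D|^3)$ and pair-query time $O(\log\log n+|D|^2/\log n)$ (Theorem 2).
3. For constant $|D|$, both pair-query times are optimal among deterministic data structures of size $n\log^{O(1)}n$ (Theorem 3). These lower bounds are unconditional.

For constant $|D|$, the results compare as follows.

| | Paths | Call graph | Preprocessing | Pair query |
|---|---|---|---|---|
| [4] | same-context | arbitrary | $O(n)$ | $O(1)$ |
| [10] | valid | constant treedepth, $O(1)$ call sites per procedure | $O(n)$ | $O(1)$ |
| Theorems 1, 3 | valid | constant treewidth | $O\big(n+\frac{n\log\kappa}{\sqrt{\log n}}\big)$ | $\Theta\big(1+\frac{\log\kappa}{\log\log n}\big)$ |
| Theorems 2, 3 | valid | constant treedepth | $O(n)$ | $\Theta(\log\log n)$ |

The difficulty is that call sites can connect the decomposition of a flow graph to that of the call graph in an arbitrary pattern, so the supergraph can have large treewidth. We treat the two decompositions as the two axes of a range-searching problem, and pass reachability matrices through a hierarchy of shrinking trees.

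Several ingredients are borrowed. Splitting valid paths at pending calls is as in [10]. Our hierarchy is modelled on fractional cascading and compressed range trees [6,5]. Logarithmic fan-out is as in [15], construction in phases of $\sqrt{\log n}$ levels is as in [3], and simulating tapes by table lookup goes back to [13]. Range searching was applied to a different reachability problem on pairs of graphs in [9]. Our lower bounds are reductions from results of Pătraşcu [17] and of Pătraşcu and Thorup [19].

*Remark.* The preprocessing of Theorem 1 is linear in $n$ when $\kappa\le 2^{O(\sqrt{\log n})}$, but has an additional term $n\sqrt{\log n}$ in the worst case. We do not remove this term or the hypothesis on the call graph. Proposition 1 identifies an obstacle to each. We claim optimality of the query times only for constant $|D|$.

## 2 Preliminaries

*Model of computation.* We use a deterministic RAM with words of $\Theta(\log n)$ bits, and assume that $n$ is large and $1\le|D|\le n^{O(1)}$. Space is counted in words unless bits are specified.

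**Lemma 1 ([20,24,11]).** *A sorted set of $m=O(n)$ integers of $O(\log n)$ bits supports predecessor search (a) in time $O(1+\log m/\log\log n)$ after $O(m)$ preprocessing, and (b) in time $O(\log\log n)$ after $O(n)$ preprocessing.*

For (a), use a B-tree of the fusion nodes of [20]. For (b), build the trie of [24] on every $\lceil\log^2 n\rceil$-th key with the deterministic dictionary of [11], and finish by binary search.

*Labelled graphs.* Paths may repeat vertices. All matrices are Boolean, all vectors are row vectors, and $\delta=|D|+1$. A *labelled graph* is a directed graph with a $\delta\times\delta$ matrix on each edge. Its *path matrix* $R(u,v)$ is the OR, over all paths from $u$ to $v$, of the product of the labels. The empty path contributes the identity.

For lists $X,Y$ of vertices, $R(X,Y)$ is the corresponding block matrix. Concatenating and splitting paths gives

$$R(X,S)\,R(S,Y)\le R(X,Y),\quad\text{with equality if every path from $X$ to $Y$ meets $S$.}\tag{1}$$

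All our vertex lists have constant length. We pad them to a common length by dummy entries with zero rows and columns.

### 2.1 The IFDS Framework

*Supergraphs.* Each procedure $p$ has a flow graph with $n_p$ vertices. These include a start vertex $s_p$, an exit vertex, and a set $\Gamma_p\not\ni s_p$ of call vertices. A call vertex $c$ has a callee $q_c$ and an edge to its return site. The *supergraph* consists of the flow graphs and, for each $c$, a call edge from $c$ to $s_{q_c}$ and a return edge from the exit of $q_c$ to the return site of $c$.

Every edge carries a union-distributive flow function, represented in the usual way [21] by a matrix indexed by $D^*=D\cup\{\mathbf 0\}$. We write $M_c$ for the matrix of the call edge of $c$. We keep the bounded-bandwidth assumption of [21,4], under which call and return matrices have $O(1)$ ones in each row and column. It is used only inside Lemma 2.

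*Valid paths.* A path is *valid* if each of its return edges matches the latest pending call edge on the path. It is *same-context* if, in addition, no call is pending at its end.

For $u,v$ in one procedure, let $R(u,v)$ be the OR of the label products of the same-context paths from $u$ to $v$. This is the path matrix of the flow graph once each edge from a call vertex $c$ to its return site $r$ is relabelled by the summary $R(c,r)$. Hence (1) applies within each flow graph.

**Lemma 2 ([4]).** *If the flow graphs have constant treewidth, then after $O(n\delta^3)$ preprocessing, and with $O(n\delta^2)$ space, any entry of any $R(u,v)$ can be found in time $O(\lceil\delta/\log n\rceil)$.*

Thus a whole matrix $R(u,v)$ costs $O(\delta^3)$. The same holds in any labelled graph of constant treewidth with at most $n$ vertices, viewed as a one-procedure instance with domain $D^*$.

### 2.2 Trees and Tree Decompositions

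A *tree decomposition* of a graph is a tree of vertex sets, called bags. Each edge lies in some bag, and the bags containing any given vertex form a nonempty subtree. The *width* is the largest bag size minus one, and the *treewidth* is the least possible width. The *treedepth* is the least number of levels of a rooted forest on the vertices in which every edge joins a vertex to one of its ancestors. Each node counts as its own ancestor.

**Lemma 3 ([1,2]).** *A graph with $m$ vertices and constant treewidth has a binary tree decomposition of constant width, size $O(m)$ and height $O(1+\log m)$, computable in time $O(m)$.*

*Separator trees.* A *separator tree* of a graph is a rooted binary tree whose nodes $a$ carry lists $X_a$ of $O(1)$ vertices, with the following property.

> **(S)** If $b$ lies on the tree path between $a$ and $a'$, then every graph path from $X_a$ to $X_{a'}$ meets $X_b$.

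Tree decompositions satisfy (S). We abbreviate $R(X_a,X_b)$ to $R(a,b)$ and write $\bar a$ for the parent of $a$. The tree is *normal* if its root has one child, every other inner node has two, and its leaves carry distinct single vertices. We identify such leaves with their vertices.

*Skeletons.* Let $T$ be a separator tree whose root has one child, and let $\Lambda$ be a nonempty set of leaves. The *skeleton* $T[\Lambda]$ consists of the root, the leaves in $\Lambda$, and the nodes that have leaves of $\Lambda$ below both children. The parent of a node in the skeleton is its nearest proper ancestor in this set.

The skeleton has $2|\Lambda|$ nodes. It is closed under lowest common ancestors, so it inherits (S). Given $\Lambda$ in left-to-right order, it is built in time $O(|\Lambda|)$ from the lowest common ancestors of consecutive leaves. These take constant time each after linear preprocessing of $T$ [12].

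*Tours.* The *tour* of a normal tree is the sequence of visits made by a depth-first walk. It visits the root twice, each leaf once, and every other node three times. *Step* $g$ is the move from the $g$-th visit to the next, and its *ends* are the two nodes visited. We write $\partial g$ for the concatenation of their lists, the upper node first.

**Lemma 4.** *Let $T'$ be a skeleton of a normal tree $T$. The tour of $T'$ is obtained from that of $T$ by deleting the visits outside $T'$, so each step $g$ of $T$ lies within a unique step $g'$ of $T'$.*

*Let $a$ be an end of $g$. Let $b$ be a node of $T$ that is not visited strictly inside any step of $T'$ with the same ends as $g'$; every node of $T'$ qualifies. Then every graph path between $X_a$ and $X_b$, in either direction, meets $\partial g'$.*

*Proof.* Every non-root inner node of $T'$ retains nodes in both of its subtrees, in the same order. This gives the first claim.

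If $a\in T'$, then $a$ is an end of $g'$ and we are done. Otherwise $a$ lies in a component $Q$ of $T-T'$. This component has one neighbour above it. It has at most one below it, since the lowest common ancestor of two would be a node of $T'$ inside $Q$. A step of $T'$ that passes through $Q$ has two distinct neighbours of $Q$ as its ends. So all such steps have the same ends as $g'$, and $b\notin Q$. The tree path from $a$ to $b$ therefore contains an end of $g'$, and (S) applies. ∎

**Lemma 5 (Gathering).** *Given a matrix $W_a$ at each node of a separator tree, the matrices $W_a^*=\bigvee_b R(a,b)W_b$ are computed by*

$$W_a^{\downarrow}=R(a,a)W_a\vee\bigvee_{b\text{ child of }a}R(a,b)W_b^{\downarrow},\qquad W_a^*=W_a^{\downarrow}\vee R(a,\bar a)W_{\bar a}^*,$$

*where the last term is omitted at the root. Symmetric recurrences compute $\bigvee_b x_bR(b,a)$ from vectors $x_b$.*

*Proof.* By (S) and induction, $W_a^\downarrow$ is the OR of the terms in which $b$ is a descendant of $a$. For every other $b$, we have $R(a,b)=R(a,\bar a)R(\bar a,b)$. By (1), the recurrences introduce no extra ones. ∎

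### 2.3 Scans

An *item* consists of $O(1)$ matrices of size $\delta\times\delta$, vectors of length $\delta$, and flags. Lists of items are packed without gaps. A *scan* is a computation of a fixed machine with $O(1)$ tapes, whose cells and internal state are items. In one *move*, the machine performs $O(1)$ ORs and products on its state and the cells under its heads, rewrites them, and shifts each head by at most one cell.

**Lemma 6.** *After $o(n)$ time for building tables, the following hold.*

*(a) A vector-matrix product takes time $O(\lceil\delta^2/\log n\rceil)$.*

*(b) A scan of $m$ moves takes time $O(1+m\delta^3/\log n)$, or $O(1+m\delta^2/\log n)$ if all its products are vector-matrix products.*

*(c) If items also carry strings of $O(\sqrt{\log n})$ bits, which moves may copy, shift and inspect, the time in (b) grows by $O(m/\sqrt{\log n})$.*

*Proof.* (a) If $\delta\ge\frac14\log n$, take the OR of the selected rows word by word. Otherwise, process $\lfloor\log n/(4\delta)\rfloor$ consecutive rows with each table lookup.

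(b), (c) Let items have at most $\beta$ bits, and let $\gamma>0$ be a small constant. Suppose $\beta\le\gamma\log n$. Then $k=\lfloor\gamma\log n/\beta\rfloor$ consecutive moves depend only on the state and the $2k+1$ cells around each head. These occupy at most $\frac12\log n$ bits, so one lookup performs all $k$ moves. The total time is $O(1+m\beta/\log n)$.

If $\beta>\gamma\log n$, then $\delta^2=\Omega(\log n)$. We execute each move using (a), treating a matrix product as $\delta$ vector-matrix products. ∎

We store a normal tree as its tour. Each visit of $a$ records which kind of visit it is, together with $R(a,a)$, $R(a,\bar a)$ and $R(\bar a,a)$.

Any top-down or bottom-up recurrence on items can then be evaluated in a linear number of moves. We read the tour and use one tape as a stack, holding the values of the ancestors or of the finished subtrees, respectively. In the bottom-up case, a backward pass with a stack copies each value from the last visit of its node to the earlier ones.

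## 3 Problem definition

The *call graph* $C$ has one vertex per procedure and an edge from $p$ to $q$ whenever $p$ calls $q$. Its out-degree is at most $\kappa$. We assume that $C$ and all flow graphs have constant treewidth.

*Queries.* Let $\mathrm{Val}(u,v)$ be the OR of the label products of all valid paths from $u$ to $v$. Let $\xi$ be the unit vector of $d_1\in D^*$. A pair query asks for the $d_2$-th bit of $\xi\,\mathrm{Val}(u,v)$. A single-source query asks for the $n\delta$ bits of all the vectors $\xi\,\mathrm{Val}(u,v)$, in a vertex order fixed during preprocessing.

*Reduction to the call graph.* Label the edge $(p,q)$ of $C$ by $\bigvee_{c\in\Gamma_p,\,q_c=q}R(s_p,c)M_c$, and write $K(\cdot,\cdot)$ for the path matrices of $C$. Deleting the pending call edges of a valid path leaves a sequence of same-context paths. Conversely, same-context paths joined by call edges form a valid path. So for $u$ in $p$ and $v$ in $q$,

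$$\mathrm{Val}(u,v)=[p=q]\,R(u,v)\ \vee\ \bigvee_{c\in\Gamma_p}R(u,c)\,M_c\,K(q_c,q)\,R(s_q,v).\tag{2}$$

Our task is to evaluate (2) without enumerating $\Gamma_p$.

## 4 Treewidth-based Analysis of Valid Paths

### 4.1 Preprocessing

*Overview.* The preprocessing has six steps.

1. **Same-context preprocessing.** Apply Lemma 2 to the program, compute the labels of $C$, and apply Lemma 2 to $C$. This takes time $O(n\delta^3)$.
2. **Normal trees.** Build balanced normal trees for the flow graphs and for $C$.
3. **Guide trees.** Arrange the callees of each procedure in a tree of height $O(\log\kappa)$.
4. **Nested skeletons.** At each node of a guide tree, shrink the tree of the flow graph to the calls whose callees lie below that node.
5. **Call matrices.** Summarize the effect of these calls at every step of the skeleton.
6. **Sampled sources.** Prepare single-source queries.

#### Step (2): Normal Trees

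Take the decomposition of Lemma 3 and assign each vertex $v$ to the highest bag containing it. Replace a bag with $j$ assigned vertices by a chain of $j+1$ copies. Hang one new leaf $\{v\}$ from each of the first $j$ copies, and let the last copy keep the old children. Put a further copy of the root on top, and take the skeleton on the new leaves.

This gives normal trees $T_p$ and $T_C$ of height $O(\log n)$, with one leaf per vertex. We order procedures as the leaves of $T_C$, and the vertices of $p$ as the leaves of $T_p$. We store all matrices $R(s_p,v)$ in this order.

As in [4], every node $a$ stores the lists of $R(a,b)$ and of $R(b,a)$ over its ancestors $b$, and likewise for $K$. If $b$ is the lowest common ancestor of leaves $u$ and $v$, then $xR(u,v)=xR(u,b)R(b,v)$. So a vector can be multiplied by any $R(X,Y)$ or $K(X,Y)$ in time $O(\lceil\delta^2/\log n\rceil)$. We call this a *transfer*.

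*Complexity.* The lists of $a$ are obtained from those of $\bar a$ in $O(\log n)$ moves, hence in time $O(\delta^3)$. They occupy $O(\delta^2)$ words. The totals are $O(n\delta^3)$ time and $O(n\delta^2)$ space.

#### Step (3): Guide Trees

Steps (3)–(5) are performed for each $p$ with $\Gamma_p\neq\emptyset$. One global radix sort puts the callees of every procedure in leaf order.

Let $B_p=T_C[\{q_c:c\in\Gamma_p\}]$, which has at most $2\kappa$ nodes. Build the structure of Lemma 1(a) on the positions of its visits in the tour of $T_C$.

Now apply Lemma 3 to *the tree $B_p$ itself*. As in Step (2), hang a new leaf with bag $\{q\}$ for each callee $q$. The result is the *guide tree* $Z_p$, of size $O(n_p)$ and height $O(\log\kappa)$. A node $z$ carries the concatenation $Y_z$ of the lists $X_a$ over all $a$ in its bag. As before, we write $z$ for $Y_z$ in arguments of $K$.

Each node stores its *route*, the sequence of left and right turns leading to it from the root. Each edge $\{z,z'\}$ stores $K(z,z')$ and $K(z',z)$. Each edge of $B_p$ points to a node whose bag contains both of its ends. All this takes time $O(n_p\delta^3)$.

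*Correctness.* We claim that $Z_p$ is a separator tree of $C$. Suppose $z$ lies between $z_1$ and $z_2$, and let $a_i$ be in the bag of $z_i$. Since $Z_p$ decomposes $B_p$, the path from $a_1$ to $a_2$ in $B_p$ contains a node $a$ from the bag of $z$. By (S) for $B_p$, every path of $C$ from $X_{a_1}$ to $X_{a_2}$ meets $X_a\subseteq Y_z$.

#### Step (4): Nested Skeletons

For $z\in Z_p$, let $\Gamma_z$ consist of the calls $c\in\Gamma_p$ for which the new leaf of $q_c$ is a descendant of $z$. Put $T_z=T_p$ at the root and $T_z=T_p[\Gamma_z\cup\{s_p\}]$ elsewhere. Let $m_z$ be the number of steps of $T_z$. The sets $\Gamma_z$ at any one depth are disjoint, so

$$\sum_{z\in Z_p}m_z=O(n_p\log\kappa).\tag{3}$$

If $z'$ is a child of $z$, then $T_{z'}$ is a skeleton of $T_z$. For a step $g$ of $T_z$, let $\varphi_{z'}(g)$ be the step of $T_{z'}$ containing it, and define

$$P_{z'}(g)=R\big(\partial g,\ \partial\varphi_{z'}(g)\big).$$

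The value $\varphi_{z'}(g)$ is the number of visits to $T_{z'}$ among the first $g$ visits of $T_z$. We store its increments, each of which is $0$ or $1$, and its value at every $\lceil\log n\rceil$-th step. It can then be evaluated in constant time by counting bits with a table.

We store neither the names of the nodes of $T_z$ nor their vertex lists. Each step therefore needs only $O(\delta^2)$ bits.

*Computing one child.* Suppose the leaves of $T_{z'}$ are marked in the tour of $T_z$. Call a node *live* if it has a marked descendant, and *kept* if it belongs to $T_{z'}$. Both flags are computed bottom-up. For a non-root node $a$, let $\mathrm{up}(a)$ be its lowest kept proper ancestor, and let

$$\mathrm{down}(a)=\begin{cases}a&\text{if $a$ is kept,}\\ \mathrm{down}(b)&\text{if $a$ is live but not kept, and $b$ is its live child,}\\ \mathrm{down}(\bar a)&\text{if $a$ is not live.}\end{cases}$$

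In the last case $\bar a$ is not kept. If $a$ or $\bar a$ is not kept, then $\mathrm{up}(a)$ and $\mathrm{down}(a)$ are the two neighbours of its component in the proof of Lemma 4. So a step with ends $\bar a,a$ always lies within a step with ends $\mathrm{up}(a),\mathrm{down}(a)$. By (S), we have the following recurrences.

- $R(\bar a,\mathrm{up}(a))$ equals $R(\bar a,\bar a)$ if $\bar a$ is kept, and $R(\bar a,\mathrm{up}(\bar a))$ otherwise.
- $R(a,\mathrm{up}(a))=R(a,\bar a)R(\bar a,\mathrm{up}(a))$. The matrices $R(\mathrm{up}(a),a)$ are obtained symmetrically.
- $R(a,\mathrm{down}(a))$ equals $R(a,a)$ if $a$ is kept. Otherwise it equals $R(a,b)R(b,\mathrm{down}(b))$, where $b$ is the child or parent used in the definition of $\mathrm{down}(a)$.
- $R(\bar a,\mathrm{down}(a))$ equals $R(\bar a,a)R(a,\mathrm{down}(a))$ if $a$ is live, and $R(\bar a,\mathrm{down}(\bar a))$ otherwise.

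A constant number of bottom-up and top-down passes evaluates these. They give the four blocks of every $P_{z'}(g)$, as well as the matrices on the edges of $T_{z'}$. Copying the kept visits produces the tour of $T_{z'}$ and the increments of $\varphi_{z'}$. The whole computation takes $O(m_z)$ moves.

*Marking the leaves.* Divide the depths of $Z_p$ into phases of $\lceil\sqrt{\log n}\rceil$ levels. At the start of a phase, give each call vertex the next $\lceil\sqrt{\log n}\rceil$ bits of the route to the leaf of its callee.

To do so, traverse $Z_p$ once to find the ancestor of each leaf at the current depth, if it has one. Then go through $\Gamma_p$ in order, appending each call to the list of the appropriate ancestor $z$. This list is $\Gamma_z$ in the leaf order of $T_z$, so the bits can be written into its tour. This takes time $O(n_p)$ per phase. Within a phase, the scans carry these strings along and consume one bit per level to mark the leaves.

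*Complexity.* By Lemma 6, a node $z$ costs

$$O\big(1+m_z(\delta^3+\sqrt{\log n})/\log n\big).\tag{4}$$

There are $O(1+\log\kappa/\sqrt{\log n})$ phases. By (3), the total time is $O(n_p\delta^3+n_p\log\kappa/\sqrt{\log n})$. After the route strings are discarded, the space is $O(n_p\delta^2)$ words.

#### Step (5): Call Matrices

For each $z\in Z_p$ and each step $g$ of $T_z$, we store

$$N_z(g)=\bigvee_{c\in\Gamma_z}R(\partial g,c)\,M_c\,K(q_c,z).$$

At a leaf $z$, apply Lemma 5 to $T_z$, with $W_c=M_cK(q_c,z)$ for $c\in\Gamma_z$ and zero matrices elsewhere. At an inner node, use

$$N_z(g)=\bigvee_{z'\text{ child of }z}P_{z'}(g)\;N_{z'}(\varphi_{z'}(g))\;K(z',z).$$

*Correctness.* The set $\Gamma_z$ is the union of the sets $\Gamma_{z'}$. For $c\in\Gamma_{z'}$, Lemma 4 gives $R(\partial g,c)=P_{z'}(g)R(\partial\varphi_{z'}(g),c)$. Property (S) for $Z_p$ gives $K(q_c,z)=K(q_c,z')K(z',z)$.

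*Complexity.* The leaves cost $O(n_p\delta^3)$ in total. An inner node needs a scan of $O(m_z)$ moves, in which the head on the list $N_{z'}$ follows the increments of $\varphi_{z'}$. The bounds of Step (4) therefore apply.

#### Step (6): Sampled Sources

Put $L=\lceil n/\log n\rceil$. For each $p$ with $n_p\ge L$, let $S_p$ be the skeleton of $T_p$ on every $L$-th leaf. These skeletons have $O(\log n)$ nodes altogether. At each node $a$ of $S_p$, we store the list, indexed by all procedures $q$, of the matrices

$$\Sigma_a[q]=\bigvee_{c\in\Gamma_p,\ q_c=q}R(a,c)M_c .$$

Call $c$ *near* $a$ if it is visited during a step of $S_p$ that has $a$ as an end, counting the ends themselves. Only $O(L)$ calls are near a given node, and each call is near $O(1)$ nodes. Define $W_a[q]$ like $\Sigma_a[q]$, but using only the calls near $a$. We compute these lists directly and then apply Lemma 5 entrywise.

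*Correctness.* By Lemma 4, every path from $X_a$ to $c$ meets $X_b$ for some node $b$ that $c$ is near. Together with (1), this gives $\Sigma_a[q]=\bigvee_bR(a,b)W_b[q]$.

*Complexity.* The lists $W_a$ take time $O(n\delta^3)$ in total. Lemma 5 then needs $O(\log n)$ scans of $O(n)$ moves each, which take time $O(n\delta^3)$. The lists occupy $O(n\delta^2\log n)$ bits, that is, $O(n\delta^2)$ words.

### 4.2 Word Tricks

A pair query walks down a guide tree. Its *state* at $z$ is a triple $(g,x,f)$, where $g$ is a step of $T_z$, and $x$ and $f$ are vectors indexed by $\partial g\times D^*$ and $Y_z\times D^*$. Descending to a child $z'$ replaces the state by

$$g'=\varphi_{z'}(g),\qquad x'=xP_{z'}(g),\qquad f'=fK(z,z')\vee x'N_{z'}(g').\tag{5}$$

One descent takes time $O(\lceil\delta^2/\log n\rceil)$. For small domains, we can perform $\Theta(\log\log n)$ descents at once without increasing the asymptotic space.

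**Lemma 7.** *Fix $\varepsilon>0$ and suppose $\delta=O((\log n)^{1/2-\varepsilon})$. Within the total time and space bounds of Section 4.1, one can build a structure that, given a state at the root of $Z_p$ and a node $z^*$, returns the resulting state at $z^*$ in time $O(1+\log\kappa/\log\log n)$.*

*Proof.* We may assume $\varepsilon\le1/9$. Set

$$\lambda=\lceil\tfrac{\varepsilon}{2}\log\log n\rceil,\qquad\Delta=2^\lambda,\qquad\ell=\Big\lceil\frac{\log n}{\delta^2\Delta^2}\Big\rceil .$$

Then $\Delta=\Theta(\log^{\varepsilon/2}n)$ and $\ell=\Theta(\log n/(\delta^2\Delta^2))=\Omega(\Delta^2)$.

*Records.* Let $z$ have depth divisible by $\lambda$. Its *layer* consists of its $k_z<2\Delta$ descendants within distance $\lambda$. Every node lies in at most two layers.

Cut the steps of $T_z$ into $\lceil m_z/\ell\rceil$ blocks of at most $\ell$ consecutive steps. The maps $\varphi$ have increments $0$ or $1$. So the image $I_{z'}$ of a block $I$ at a node $z'$ of the layer is an interval of at most $\ell$ steps, and the images of consecutive blocks share at most one step.

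The *record* of $I$ contains:

- the shape of the layer and the matrices $K$ on its edges;
- for each $z'$ in the layer, the matrices $N$ and $P$ and the increments stored at the steps of $I_{z'}$, with end markers.

A record has $O(\Delta\ell\delta^2)=o(\log n)$ bits. We also store its address and the numbers $\min I_{z'}$. These are stored in full for every $\lceil\log n\rceil$-th block, starting with the first. For other blocks we store the differences from the last full values, using $O(\log\log n)$ bits each. Finally, $z$ has an array of pointers to the nodes of its layer.

*Query.* Consider the record of the block containing $g$, the offset of $g$ in that block, the vectors $x,f$, and at most $\lambda$ route bits. These $o(\log n)$ bits determine the index of the node $z'$ reached, the new vectors, and the offset of the new step in $I_{z'}$. One global table of size $n^{o(1)}$ returns these values, and adding $\min I_{z'}$ gives the new step. Thus $\lambda$ descents take constant time.

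*Space.* The layer of $z$ uses

$$O\Big(\delta^2\sum_{z'\text{ in the layer}}m_{z'}\ +\ k_z\lceil m_z/\ell\rceil(\delta^2+\log\log n)\ +\ k_z\log n\Big)$$

bits. We have $k_z\lceil m_z/\ell\rceil=O(k_z+m_z/\Delta)$ and $\log\log n=O(\Delta)$, so the middle term is absorbed by the other two. By (3), the total is $O(n_p\delta^2)$ words.

*Time.* A record is assembled with $O(k_z)$ evaluations of $\varphi$ and word copies. A layer therefore costs $O(k_z+m_z\delta^2\Delta^3/\log n)$. Now $\Delta^3=O(\log^{1/6}n)$. So $\delta^2\Delta^3$ is $O(\delta^3)$ if $\delta\ge\log^{1/6}n$, and $O(\sqrt{\log n})$ otherwise. The total cost is within the sum of the bounds (4). ∎

### 4.3 Answering Queries

*Answering a Pair Query.* Let $u$ lie in $p$ and $v$ in $q$.

1. If $p=q$ and $R(u,v)[d_1,d_2]=1$, return yes. Otherwise, if $\Gamma_p=\emptyset$, return no.
2. Take a step of $T_C$ with end $q$. By predecessor search, find the step of $B_p$ containing it. Let $z^*$ be a node of $Z_p$ whose bag contains both ends of that step.
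3. Take a step $g_0$ of $T_p$ with end $u$. Start at the root $z$ of $Z_p$ with $g=g_0$, $x=\xi R(u,\partial g_0)$ and $f=xN_z(g_0)$. Descend to $z^*$ using (5).
4. Return the $d_2$-th bit of $f\,K(z^*,q)\,R(s_q,v)$.

*Correctness.* At each node $z$ of the descent, $g$ is the step of $T_z$ containing $g_0$. By Lemma 4, every path from $u$ to the list of a node of $T_z$ meets $\partial g$. This applies to both ends of $\varphi_{z'}(g)$, so induction gives $x=\xi R(u,\partial g)$ throughout. It also applies to all $c\in\Gamma_z$, so

$$xN_z(g)=\bigvee_{c\in\Gamma_z}\xi R(u,c)M_cK(q_c,z).\tag{6}$$

We claim that $f$ always accounts for *all* calls of $p$:

$$f=\bigvee_{c\in\Gamma_p}\xi R(u,c)M_cK(q_c,z).\tag{7}$$

At the root, this is (6). Consider a descent from $z$ to $z'$. The calls in $\Gamma_{z'}$ are covered by $x'N_{z'}(g')$, again by (6). If $c\notin\Gamma_{z'}$, the path in $Z_p$ from the leaf of $q_c$ to $z'$ passes through $z$. Then $K(q_c,z')=K(q_c,z)K(z,z')$, so $c$ is covered by $fK(z,z')$. By (1), no extra ones appear. This proves (7).

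Each $q_c$ is a node of $B_p$. By Lemma 4 and the choice of $z^*$, every path from $q_c$ to $q$ meets $Y_{z^*}$. Thus $K(q_c,z^*)K(z^*,q)=K(q_c,q)$, and the algorithm evaluates (2).

*Complexity.* We perform one search among $O(\kappa)$ keys, $O(1)$ transfers and products, and $O(\log\kappa)$ descents. For small domains, Lemma 7 speeds up the descents.

*Answering a Single-source Query.* Let $u$ lie in $p$.

1. Compute the list of vectors $\sigma[q]=\bigvee_{c\in\Gamma_p,\,q_c=q}\xi R(u,c)M_c$. If $n_p<L$, add the terms one at a time. Otherwise, let $a,b$ be the ends of the step of $S_p$ containing a step of $T_p$ with end $u$. Start from $\xi R(u,a)\Sigma_a\vee\xi R(u,b)\Sigma_b$, and add the terms of the calls near $a$ one at a time.
2. Apply Lemma 5 to $T_C$ to obtain $\sigma^*[q]=\bigvee_{q'}\sigma[q']K(q',q)$ for all $q$. Apply it to $T_p$ to obtain $\xi R(u,v)$ for all $v$ in $p$.
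3. For each procedure $q$ and each $v$ in $q$, output $[p=q]\,\xi R(u,v)\vee\sigma^*[q]R(s_q,v)$.

*Correctness.* If $c$ is not near $a$, Lemma 4 shows that every path from $u$ to $c$ meets $X_a$ or $X_b$. So its term is covered by the two stored lists, which add no extra ones by (1). Hence $\sigma$ is correct, and the output agrees with (2).

*Complexity.* There are $O(L)$ individual terms, each costing $O(\lceil\delta^2/\log n\rceil)$. The rest consists of $O(1)$ scans with $O(n)$ moves and only vector-matrix products. Both parts take time $O(n\delta^2/\log n)$.

We have proved our main theorem.

**Theorem 1.** *Fix $\varepsilon>0$. An IFDS instance whose flow graphs and call graph have constant treewidth can be preprocessed in time*

$$O\Big(n|D|^3+\frac{n\log\kappa}{\sqrt{\log n}}\Big)$$

*into $O(n|D|^2)$ words. Afterwards, a pair query over all valid paths takes time*

$$O\Big(1+\frac{\log\kappa}{\log\log n}\Big)\ \text{ if }|D|\le(\log n)^{1/2-\varepsilon},\qquad O\Big(\Big\lceil\frac{|D|^2}{\log n}\Big\rceil\log\kappa\Big)\ \text{ for every }D.$$

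*A single-source query over all valid paths takes time $O(n|D|^2/\log n)$. Same-context queries retain the bounds of [4].*

The second pair-query bound is $O(|D|^2+\log n)$. When the first does not apply, $\log n\le|D|^{2+O(\varepsilon)}$. After rescaling $\varepsilon$, the two bounds give the time $O(|D|^{2+\varepsilon}+\log\kappa/\log\log n)$ stated in the introduction.

### 4.4 Call Graphs of Constant Treedepth

**Theorem 2.** *If the flow graphs have constant treewidth and the call graph has constant treedepth, then $O(n|D|^3)$ preprocessing time and $O(n|D|^2)$ space suffice for pair queries in time $O(\log\log n+|D|^2/\log n)$ and single-source queries in time $O(n|D|^2/\log n)$.*

*Proof.* Perform Steps (1), (2) and (6), which suffice for single-source queries. Let $F$ be a depth-first forest of the undirected call graph. It has constant height, since constant treedepth bounds the length of simple paths. Every edge joins a vertex to one of its ancestors in $F$. Hence, as in [10], every path of $C$ contains a common ancestor of its endpoints.

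For procedures $p,r$, let $\Gamma_{p,r}$ be the set of calls $c\in\Gamma_p$ with $q_c$ a descendant of $r$ in $F$. These sets have total size $O(n)$. For each nonempty one, build $T_p[\Gamma_{p,r}]$. Use Lemmas 2 and 5 to store, at each of its steps $g$, the ends of $g$ and

$$N_{p,r}(g)=\bigvee_{c\in\Gamma_{p,r}}R(\partial g,c)M_cK(q_c,r).$$

Radix-sort the triples $(p,r,i)$, where $i$ ranges over the positions in the tour of $T_p$ of the visits to this skeleton. Apply Lemma 1(b) to them. The total time is $O(n\delta^3)$.

For a query, take a step $g_0$ of $T_p$ with end $u$. For each of the $O(1)$ ancestors $r$ of $q$, search for $(p,r,g_0)$. This either shows that $\Gamma_{p,r}$ is empty or finds the step $g$ containing $g_0$. In the latter case, compute

$$\xi R(u,\partial g)\,N_{p,r}(g)\,K(r,q)\,R(s_q,v).$$

By Lemma 4, this accounts exactly for the calls in $\Gamma_{p,r}$ followed by call-graph paths through $r$. By the common-ancestor property, the OR over $r$ is $\xi$ times the second part of (2). Lemma 2 supplies the first part. ∎

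## 5 Optimality

For constant $|D|$, our space is linear, and our single-source time is proportional to the number of words in the output. We now show that the pair-query times are optimal too. We use the cell-probe model, which charges only for reading words of $O(\log n)$ bits.

*Two hard problems.* The *butterfly* of degree $b$ and depth $h$ has layers $0,\dots,h$, each a copy of $[b]^h$. An edge from layer $i-1$ to layer $i$ joins strings that agree outside coordinate $i$. There is a unique path from each source in layer $0$ to each sink in layer $h$.

**Lemma 8 ([17], Theorem 2 and its proof).** *For every constant $c$ and all large $m$, there is a butterfly with at most $m$ edges and degree $\log^{O(1)}m$ with the following property. Any data structure that stores an arbitrary subgraph of it in $m\log^cm$ words of $O(\log m)$ bits needs $\Omega(\log m/\log\log m)$ probes to decide source-to-sink reachability.*

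**Lemma 9 ([19]).** *A deterministic data structure that stores $m$ red or blue keys from $[m^2]$ in $m\log^{O(1)}m$ words of $O(\log m)$ bits needs $\Omega(\log\log m)$ probes to report the colour of the predecessor of a query.*

*A program gadget.* Let $A$ be a rooted tree with a set $\mathrm{call}(a)$ of procedures at each node. Define a statement $\mathrm{St}(a)$ recursively.

- At a leaf, it is a `skip` statement $u_a$, followed by calls to all of $\mathrm{call}(a)$.
- At an inner node, it uses nested conditionals to execute $\mathrm{St}(a')$ for one child $a'$, and then calls all of $\mathrm{call}(a)$.

Let $p_A$ be the procedure with body $\mathrm{St}(\text{root})$. Its flow graph is series-parallel and has size $O(|A|+\sum_a|\mathrm{call}(a)|)$. If all callees can return, the call sites of $p_A$ reachable from $u_x$ are exactly those attached to the ancestors of $x$.

**Theorem 3.** *Consider deterministic data structures for pair queries that use $n\log^{O(1)}n$ words, with unlimited preprocessing time. The following worst-case bounds hold even for programs without loops or recursion, with identity flow functions and flow graphs of treewidth at most $2$.*

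*(a) For every $2\le\kappa\le n$, call graphs of treewidth at most $2$ and out-degree at most $\kappa$ require $\Omega(1+\log\kappa/\log\log n)$ probes.*

*(b) Call graphs of treedepth $2$ require $\Omega(\log\log n)$ probes.*

*Proof.* All queries use the fact $\mathbf 0$. We number the queried vertices independently of the input, and pad programs to size $n$.

(a) Take the butterfly of Lemma 8, with $m$ a sufficiently small constant fraction of $n$. If $\kappa<2b^2$, the claimed bound is $\Omega(1)$ and is trivial. Otherwise, cut the $h$ levels of edges into consecutive groups of $\lfloor\log_b(\kappa/2)\rfloor$ levels, the last possibly shorter. Since $h\le\log_b m$, there are $O(\log n/\log\kappa)$ groups.

Each group is a disjoint union of small butterflies. The unique path of a query crosses one small butterfly in each group, and its entry and exit are determined by the query.

Consider a small butterfly of depth $j$. For each string $\pi$ over $[b]$ of length at most $j$, create a procedure $q_\pi$ that calls the procedures of all one-letter extensions of $\pi$. There are at most $2b^j\le\kappa$ such procedures. Let $A$ be the tree on the same strings in which the parent is obtained by deleting the *first* letter.

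As observed in [17], an edge at level $i$ lies on the path from $x$ to $y$ exactly when $x$ has a particular suffix $x_i\cdots x_j$ and $y$ has a particular prefix $y_1\cdots y_i$. For each *missing* edge, put $q_{y_1\cdots y_i}$ into $\mathrm{call}(x_i\cdots x_j)$. Then a valid path leads from $u_x$ to the start of $q_y$ if and only if an edge of the path from $x$ to $y$ is missing.

The size of this gadget is linear in the number of edges of the full small butterfly. Its call graph is a tree plus the vertex $p_A$, so it has treewidth at most $2$ and out-degree at most $\kappa$. Take the disjoint union of all gadgets. If a pair query takes $t$ probes, a butterfly query takes $O(t\log n/\log\kappa)$ probes. Lemma 8 gives $t=\Omega(\log\kappa/\log\log n)$.

(b) Let $m$ be a power of two, and write the keys of Lemma 9 as pairs $(y,x)\in[m]^2$ in lexicographic order. The queries with a red predecessor form at most $m$ intervals. Splitting at row boundaries, and then into dyadic pieces, gives $O(m\log m)$ sets $\{y\}\times I$ with $I$ a dyadic interval.

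Let $A$ be the tree of dyadic intervals of $[m]$, and create procedures $q_1,\dots,q_m$ with empty bodies. For each piece $\{y\}\times I$, put $q_y$ into $\mathrm{call}(I)$. The start of $q_y$ is reachable from $u_x$ exactly when $(y,x)$ has a red predecessor. The call graph is a subgraph of a star, and the program has size $O(m\log m)$. Lemma 9 completes the proof. ∎

*Limits of further improvement.* Two more reductions explain the remaining restrictions in Theorem 1.

**Proposition 1.**

*(a) Suppose that, for constant $|D|$ and unrestricted $\kappa$, the instances of Theorem 1 admit $o(n\sqrt{\log n})$ preprocessing with polylogarithmic pair queries. Then so does two-dimensional orthogonal range emptiness on $n$ points in rank space.*

*(b) Suppose Theorem 1 holds for a minor-closed class of call graphs of unbounded treewidth. Then $m$ subsets of $[k]$ can be stored in $O(mk)$ words so that disjointness of any two is decided in constant time.*

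*Proof.* (a) Let $A$ be the tree of dyadic intervals. For each dyadic interval $J$, create a procedure $q_J$ that calls the procedure of its parent interval. For each point $(x,y)$, put $q_{\{y\}}$ into $\mathrm{call}(\{x\})$. The program has linear size, and its flow graphs and call graph have treewidth at most $2$. The start of $q_J$ is reachable from the beginning of $\mathrm{St}(I)$ exactly when $I\times J$ contains a point. Any rectangle is a union of $O(\log^2n)$ such products.

(b) The class contains all grids [22]. Given sets $A_1,\dots,A_m$, use three facts $\alpha,\beta,\gamma$ and procedures $q_{i,j}$ for $i\in[m]$ and $j\in[k]$.

The first edge of $q_{i,j}$ leads to a vertex $v_{i,j}$. Its relation is the identity, together with $\alpha\to\beta$ and $\beta\to\gamma$ if $j\in A_i$. The procedure then makes at most one call and exits. It may call $q_{i,j+1}$, passing only $\alpha$ and $\gamma$, or $q_{i+1,j}$, passing only $\beta$. The call graph is a grid with $\kappa=2$.

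The facts $\alpha$ and $\gamma$ travel only along rows, and $\beta$ travels only along columns. So for $i<i'$, the fact $\alpha$ at the start of $q_{i,1}$ reaches $\gamma$ at $v_{i',k}$ exactly when some $j$ lies in $A_i\cap A_{i'}$. ∎

To our knowledge, the best construction time for range emptiness with polylogarithmic queries is $O(n\sqrt{\log n})$ [3,8], so the conclusion of (a) would be a new result in range searching. The conclusion of (b) contradicts the set-intersection conjecture of Pătraşcu and Roditty [18], which asserts that constant query time needs nearly $m^2$ space already for polylogarithmic $k$. Under that conjecture, the minor-closed classes of call graphs for which Theorem 1 holds are exactly those of bounded treewidth.

## 6 Conclusion

We extended treewidth-based on-demand IFDS analysis from same-context paths to all valid paths, for call graphs of constant treewidth and any number of call sites. The space and single-source bounds of [4] survive this extension, but constant pair-query time does not. For a constant domain and near-linear space, the optimal time is $\Theta(1+\log\kappa/\log\log n)$, and it is $\Theta(\log\log n)$ for call graphs of constant treedepth with unrestricted $\kappa$.

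It remains open whether the preprocessing of Theorem 1 can be made linear for every $\kappa$, and what the best dependence on a growing domain is. We have not evaluated the algorithms experimentally.
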